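\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mink}{\mathcal M}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of lattice nonmeasurability]
{A short proof of lattice nonmeasurability for pluriphase self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lapidus' conjecture predicts that lattice self-similar sets of noninteger dimension are not Minkowski measurable. Kombrink, Pearse and Winter confirmed this for pluriphase sets, and gave an algebraic criterion for measurability in integer dimension. We give a short, self-contained proof of their theorem in full. On a suitable interval the rescaled parallel volumes are polynomials of bounded degree, so they cannot converge to a fractional power. This settles the noninteger case without renewal theory. In integer dimension, the algebraic criterion says that the polynomial pieces of the limit all coincide.
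\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note is about the existence of the Minkowski content of a self-similar set $F\subset\R^d$. Let $F$ be generated by contracting similarities $S_1,\dots,S_N$, $N\geq2$, which satisfy the open set condition (OSC), and let $D$ be its Minkowski dimension. The system is \emph{lattice} if its contraction ratios $r_1,\dots,r_N$ are integer powers of one number. The remaining terms are defined in Sec.~\ref{sec:prelim}.

Lapidus \cite{Lap} conjectured, for $d-1<D<d$, that $F$ is Minkowski measurable exactly when the system is not lattice. Measurability in the nonlattice case is due to Lapidus \cite{Lap} and Falconer \cite{Fal95} on the line, and to Gatzouras \cite{Gat} in general. For $d=1$ the converse was proved under extra hypotheses in \cite{LvF} and completed in \cite{KW}. For $d\geq2$ we know only of partial converses. Monophase generators were treated in \cite{DKORU,Kom,LPW}, and certain planar dusts more recently in \cite{FL1,FL2}.

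Kombrink, Pearse and Winter \cite{KPW} extended the monophase results to sets of any dimension that have a feasible open set $O$ with three properties:
\begin{itemize}
\item $O$ is \emph{strong}: it meets $F$;
\item $O$ satisfies the \emph{projection condition}, under which distances from points of $S_iO$ to $F$ are attained in $S_iF$;
\item $F$ is \emph{pluriphase} with respect to $\Gamma=O\setminus\bigcup_iS_iO$: the volume of $F_\eps\cap\Gamma$ is a piecewise polynomial function of $\eps$.
\end{itemize}
Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Thm.~1.1]{KPW}}]\label{thm:main}
Let $F\subset\R^d$ be the attractor of a lattice self-similar system with the OSC, and let $D$ be its Minkowski dimension.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:full} If $D=\dim\aff F$, and in particular if $D=d$, then $F$ is Minkowski measurable.
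\end{enumerate}
Now let $D<d$, and assume that some feasible open set has the three properties above.
\begin{enumerate}[label=\textup{(\roman*)},resume]
\item\label{it:nonint} If $D\notin\Z$, then $F$ is not Minkowski measurable.
\item\label{it:int} If $D\in\Z$, then $F$ is Minkowski measurable if and only if the pluriphase data satisfy the algebraic relations \eqref{eq:relations}. These relations fail whenever $F$ is monophase with respect to $\Gamma$.
\end{enumerate}
\end{theorem}

Parts \ref{it:nonint} and \ref{it:int} are Thms.~\ref{thm:nonint} and~\ref{thm:int} below. Part \ref{it:full} can be dealt with here.

\begin{proof}[Proof of Thm.~\ref{thm:main}\ref{it:full}]
Write $\R^d=E\times\R^{d-D}$ with $E=\aff F$, and let $B$ be the closed unit ball of the second factor. Then
\[
F\times\eps B\subseteq F_\eps\subseteq(F_\eps\cap E)\times\eps B .
\]
Since $F$ is compact, $\lambda_D(F_\eps\cap E)\to\lambda_D(F)$ as $\eps\to0$. Hence $\eps^{D-d}\lambda_d(F_\eps)\to\lambda_{d-D}(B)\lambda_D(F)$, where $\lambda_0(B)=1$. The limit is positive and finite by Prop.~\ref{prop:moran}.
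\end{proof}

The idea for \ref{it:nonint} is to regard the parallel volume at scale $r^n$, where $r$ is the base of the lattice, as a function
\[
V_n(x)=r^{n(D-d)}\lambda_d(F_{r^nx}\cap O)
\]
of $x$. Self-similarity gives a linear recursion for the $V_n$, and by induction they are all polynomials of degree at most $d$ on one fixed interval. If $F$ is Minkowski measurable, they converge to a positive multiple of $x^{d-D}$. A limit of polynomials of bounded degree is a polynomial, so $D$ is an integer.

Let us compare this with the proof in \cite{KPW}, the only earlier proof of Thm.~\ref{thm:main} that we know. There the renewal theorem is applied to a truncated volume function, which produces a periodic function $p$. Next $p$ is computed explicitly from the pluriphase data. The resulting formula is then tested for constancy by linear independence of powers, refining an idea from \cite{Kom}. The present proof differs as follows.
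\begin{enumerate}[label=(\alph*)]
\item Part \ref{it:nonint} needs neither the renewal theorem nor the function $p$, and no series is summed.
\item Part \ref{it:int} does use $\lim V_n$, which is a multiple of $x^{d-D}p(x)$, but needs no closed formula for it. The relations come from comparing its two polynomial pieces at a break point.
\item The only result on self-similar sets that we quote is the Moran--Hutchinson theorem. We do not use self-similar tilings, and the two geometric facts which \cite{KPW} takes from \cite{Win08,Win15} are proved directly.
\end{enumerate}

Several ingredients are not new. The functional equation \eqref{eq:functional} comes from \cite{Win15,KPW}; for sprays it is used without truncation in \cite{DKOU}. The estimate in Lem.~\ref{lem:boundary} is known from \cite{Win08}, and the device of discarding a word whose piece lies inside the open set is standard; cf.~\cite{Lal,Gat,Win08}. Step~1 in the proof of Thm.~\ref{thm:int} is the textbook proof of the discrete renewal theorem for finite support \cite[Chs.~XI, XIII]{Fel}, and it recovers \cite[Thm.~3.1]{KPW}. Break points of the parallel volume serve as obstructions to measurability in \cite{KW,FL2} too. What we add is the use of polynomiality \emph{before} passing to the limit, and the resulting derivation of the relations.

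Sec.~\ref{sec:prelim} fixes the terminology, Sec.~\ref{sec:results} contains the proofs, and Sec.~\ref{sec:examples} gives two examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Minkowski measurability}
For a nonempty compact set $K\subset\R^d$ and $\eps>0$, put $K_\eps=\{x:\dist(x,K)\leq\eps\}$. Lebesgue measure in dimension $d$ is written $\lambda_d$.

\begin{defn}
A compact set $K$ of Minkowski (box) dimension $D$ is \emph{Minkowski measurable} if its \emph{Minkowski content}
\[
\Mink_D(K)=\lim_{\eps\to0}\eps^{D-d}\lambda_d(K_\eps)
\]
exists and lies in $(0,\infty)$.
\end{defn}

\subsection{Feasible open sets and the pluriphase condition}
The \emph{attractor} of $S_1,\dots,S_N$ is the nonempty compact set $F$ with $F=\bigcup_iS_iF$. For a word $w=w_1\cdots w_q$ in the letters $1,\dots,N$, put $S_w=S_{w_1}\circ\dots\circ S_{w_q}$ and $r_w=r_{w_1}\cdots r_{w_q}$.

A nonempty bounded open set $O$ is \emph{feasible} if the sets $S_iO$ are pairwise disjoint subsets of $O$. The OSC asks that such a set exist. (Requiring boundedness loses nothing; see Rem.~\ref{rem:bounded}.)

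\begin{prop}[Moran--Hutchinson; see \cite{Hut} and {\cite[Thm.~9.3]{FalBook}}]\label{prop:moran}
Under the OSC, the Minkowski dimension of $F$ is the number $D$ with $\sum_ir_i^D=1$, and the $D$-dimensional Hausdorff measure of $F$ is positive and finite.
\end{prop}

\begin{defn}
Let $\pi_F(x)$ be the point of $F$ nearest to $x$, whenever that point is unique. A feasible set $O$ is \emph{strong} if $O\cap F\neq\emptyset$. It satisfies the \emph{projection condition} if $S_iO\subseteq\overline{\pi_F^{-1}(S_iF)}$ for every $i$.
\end{defn}

\begin{defn}\label{def:pluri}
Put $\Gamma=O\setminus\bigcup_iS_iO$ and $g=\sup_{x\in\Gamma}\dist(x,F)$. The set $F$ is \emph{pluriphase with respect to $\Gamma$} if there are numbers $0=a_0<a_1<\dots<a_M=g<\infty$ and $\kappa_{m,k}\in\R$ such that
\[
\lambda_d(F_\eps\cap\Gamma)=P_m(\eps):=\sum_{k=0}^d\kappa_{m,k}\eps^{d-k}
\qquad\text{for }a_{m-1}<\eps\leq a_m,\quad 1\leq m\leq M.
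\]
It is \emph{monophase} if one can take $M=1$. We extend the formula to $m=M+1$ by setting $a_{M+1}=\infty$ and $P_{M+1}\equiv\lambda_d(\Gamma)$; this defines the $\kappa_{M+1,k}$.
\end{defn}

\subsection{Lattice systems and limits of polynomials}
In a lattice system we can write $r_i=r^{k_i}$, where $0<r<1$ and $k_1,\dots,k_N$ are positive integers with greatest common divisor $1$. The number $r$ is the \emph{base}. In the pluriphase case we call the elements of
\[
A=\{r^na_m: n\in\Z,\ 1\leq m\leq M\}
\]
\emph{break points}. A compact subset of $(0,\infty)$ contains only finitely many of them.

From now on, \emph{polynomial} means real polynomial of degree at most $d$.

\begin{lemma}\label{lem:poly}
If a sequence of polynomials converges pointwise on an interval of positive length, then the coefficients converge. In particular, the limit is a polynomial.
\end{lemma}

\begin{proof}
By Lagrange interpolation, the coefficients are linear functions of the values at $d+1$ fixed points of the interval.
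\end{proof}

\section{Statement and proof of the main results}\label{sec:results}

Throughout this section the system is lattice with base $r$, the set $O$ is a strong feasible set with the projection condition, and
\[
s:=d-D>0 .
\]
Define $V(\eps)=\lambda_d(F_\eps\cap O)$ and $v(\eps)=\lambda_d(F_\eps\cap\Gamma)$, and their rescalings
\[
V_n(x)=r^{-ns}V(r^nx),\qquad v_n(x)=r^{-ns}v(r^nx)\qquad(n\in\Z,\ x>0).
\]
The geometry enters through two lemmas, neither of which assumes the pluriphase condition.

\begin{lemma}\label{lem:recursion}
For every $n\in\Z$,
\begin{equation}\label{eq:recursion}
V_n=v_n+\sum_{i=1}^Nr_i^D\,V_{n-k_i}.
\end{equation}
\end{lemma}

\begin{proof}
The functions $\dist(\cdot,F)$ and $\dist(\cdot,S_iF)$ agree on $\pi_F^{-1}(S_iF)$, and so by continuity on $S_iO$. Thus $F_\eps\cap S_iO=S_i(F_{\eps/r_i}\cap O)$. Since $O$ is the disjoint union of $\Gamma$ and the $S_iO$,
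\begin{equation}\label{eq:functional}
V(\eps)=v(\eps)+\sum_{i=1}^Nr_i^d\,V(\eps/r_i).
\end{equation}
Put $\eps=r^nx$ and multiply by $r^{-ns}$.
\end{proof}

\begin{lemma}\label{lem:boundary}
There are $c_0,\gamma,\delta>0$ such that
\[
\lambda_d(F_\eps\setminus O)+v(\eps)\leq c_0\,\eps^{s+\gamma}\qquad\text{for }0<\eps<\delta .
\]
\end{lemma}

\begin{proof}
The left side equals $\lambda_d(F_\eps\setminus\Omega)$, where $\Omega=\bigcup_iS_iO$. The set $\Omega$ is open, meets $F$, and is mapped into itself by each $S_i$. The pieces $S_wF$ with $|w|=q$ cover $F$, and their diameters tend to $0$ as $q\to\infty$. So $(S_\sigma F)_\delta\subseteq\Omega$ for some nonempty word $\sigma$ and some $\delta>0$. Let $W$ consist of the other words of length $|\sigma|$. For $\eps<\delta$,
\[
F_\eps\setminus\Omega\subseteq\bigcup_{w\in W}\bigl((S_wF)_\eps\setminus S_w\Omega\bigr)=\bigcup_{w\in W}S_w(F_{\eps/r_w}\setminus\Omega).
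\]
As $\sum_{w\in W}r_w^D=1-r_\sigma^D<1$, we can choose $\gamma>0$ with $\sum_{w\in W}r_w^{D-\gamma}\leq1$. Then $b(\eps)=\eps^{-s-\gamma}\lambda_d(F_\eps\setminus\Omega)$ satisfies
\[
b(\eps)\leq\sum_{w\in W}r_w^{D-\gamma}\,b(\eps/r_w)\leq\max_{w\in W}b(\eps/r_w)\qquad\text{for }\eps<\delta .
\]
Finitely many applications of this inequality move the argument into the interval $[\delta,\delta/\min_{w\in W}r_w]$, on which $b$ is bounded. Hence $b$ is bounded on $(0,\delta)$.
\end{proof}

By Lem.~\ref{lem:boundary}, we may replace $\lambda_d(F_\eps)$ by $V(\eps)$ in the definition of the content. Moreover, $x^{-s}V_n(x)$ is the value of $\eps^{-s}V(\eps)$ at $\eps=r^nx$, and every $\eps>0$ has this form with $x\in[r,1]$. So for $0<c<\infty$,
\begin{equation}\label{eq:criterion}
\Mink_D(F)=c\iff V_n(x)\to c\,x^s\ \text{ locally uniformly on $(0,\infty)$ as $n\to\infty$}.
\end{equation}

\subsection{The case of noninteger dimension}

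\begin{theorem}\label{thm:nonint}
If $F$ is pluriphase with respect to $\Gamma$ and $D\notin\Z$, then $F$ is not Minkowski measurable.
\end{theorem}

\begin{proof}
Choose a compact interval $I\subset(0,\infty)\setminus A$ of positive length. No interval $r^nI$ contains an $a_m$, so every $v_n$ is a polynomial on $I$. Since $O$ is bounded, $V_n$ is constant on $I$ for all sufficiently negative $n$. By \eqref{eq:recursion} and induction, every $V_n$ is a polynomial on $I$. If $F$ were Minkowski measurable, then $x^s$ would be a polynomial on $I$, by \eqref{eq:criterion} and Lem.~\ref{lem:poly}. But $s\notin\Z$, so no derivative of $x^s$ vanishes.
\end{proof}

\begin{remark}
The proof needs only one interval $I$ such that $v$ is a polynomial on each $r^nI$. These polynomials may all be different, and nothing is required of $v$ elsewhere.
\end{remark}

\subsection{The case of integer dimension}

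Divide $\{1,\dots,M\}$ into \emph{classes}, with $m$ and $m'$ in the same class when $a_m/a_{m'}$ is an integer power of $r$.

\begin{theorem}\label{thm:int}
Let $F$ be pluriphase with respect to $\Gamma$, and let $D<d$ be an integer. Then the series $R=\sum_{n\in\Z}v_n$ converges on $(0,\infty)$, and the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{it:meas} $F$ is Minkowski measurable;
\item\label{it:power} $R(x)=Cx^s$ for some constant $C$;
\item\label{it:rel} for every class $U$ and every $k\in\{0,\dots,d\}$,
\begin{equation}\label{eq:relations}
\sum_{m\in U}a_m^{D-k}(\kappa_{m,k}-\kappa_{m+1,k})=0 .
\end{equation}
\end{enumerate}
When they hold, we have $C>0$ and
\begin{equation}\label{eq:content}
\Mink_D(F)=\frac{C\ln r}{\sum_ir_i^D\ln r_i}
=\frac{\sum_{m=2}^M\kappa_{m,D}\ln(a_m/a_{m-1})}{\sum_ir_i^D\ln(1/r_i)} .
\end{equation}
They never hold if $F$ is monophase with respect to $\Gamma$.
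\end{theorem}

\begin{proof}
\emph{Step 1: \ref{it:meas}$\Leftrightarrow$\ref{it:power}.}
On compact subsets of $(0,\infty)$, the $v_n$ decay uniformly and geometrically as $|n|\to\infty$. For $n\to\infty$ this is Lem.~\ref{lem:boundary}, and for $n\to-\infty$ it holds because $v_n(x)=r^{-ns}\lambda_d(\Gamma)$ once $r^nx>g$. So $R$ converges. It is positive, since $\lambda_d(\Gamma)=(1-\sum_ir_i^d)\lambda_d(O)>0$.

Iterate \eqref{eq:recursion}. After $q$ steps the remainder is a convex combination of functions $V_\ell$ with $\ell\leq n-q$. It is therefore at most $r^{(q-n)s}\lambda_d(O)$, which tends to $0$ as $q\to\infty$. Hence
\[
V_n=\sum_{\ell\leq n}u_{n-\ell}\,v_\ell,\qquad\text{where}\quad
\sum_{j\geq0}u_jz^j=\frac1{1-\varphi(z)},\quad \varphi(z)=\sum_{i=1}^Nr_i^Dz^{k_i}.
\]
For $|z|\leq1$, the convex combination $\varphi(z)$ equals $1$ only if all $z^{k_i}=1$, that is, only if $z=1$. Put $\mu=\varphi'(1)=\sum_ik_ir_i^D>0$. Then $\frac1{1-\varphi(z)}-\frac1{\mu(1-z)}$ is a rational function with no pole in the closed unit disc, so its Taylor coefficients $u_j-1/\mu$ tend to $0$. By dominated convergence, $V_n\to R/\mu$ locally uniformly. Now \eqref{eq:criterion} gives \ref{it:meas}$\Leftrightarrow$\ref{it:power}, with $C>0$ and $\Mink_D(F)=C/\mu$. This is the first equality in \eqref{eq:content}.

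\smallskip
\emph{Step 2: \ref{it:power}$\Leftrightarrow$\ref{it:rel}.}
Shifting the index of summation gives $R(rx)=r^sR(x)$. Since $s$ is an integer, \ref{it:power} therefore says exactly that $R$ is a polynomial.

Fix $a>0$, and take $\eta\in(0,a)$ so small that $(a-\eta,a+\eta)$ contains no break point except possibly $a$. Each $v_n$ is a polynomial on $(a-\eta,a]$ and a polynomial on $(a,a+\eta)$. The two are the same unless $r^na=a_m$ for some $m$. By Lem.~\ref{lem:poly}, $R$ too is a polynomial on each of these intervals, and its left polynomial minus its right polynomial is
\[
\sum_{m\in U}\Bigl(\frac a{a_m}\Bigr)^{s}(P_m-P_{m+1})\Bigl(\frac{a_mx}a\Bigr)
=a^s\sum_{k=0}^d\Bigl(\frac xa\Bigr)^{d-k}\sum_{m\in U}a_m^{D-k}(\kappa_{m,k}-\kappa_{m+1,k}).
\]
Here $U=\{m:a_m\in ar^{\Z}\}$ is empty or a class, and every class arises in this way. So \ref{it:rel} holds if and only if $R$ is a polynomial near every point. As $(0,\infty)$ is connected, this means that $R$ is a polynomial.

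\smallskip
\emph{Step 3: the constant.}
Assume \ref{it:power}, and compare coefficients of $x^s$ on $(a-\eta,a]$. The coefficient in $v_n$ is $\kappa_{m,D}$, where $a_{m-1}<r^na\leq a_m$. We have $\kappa_{M+1,D}=0$ by definition, and $\kappa_{1,D}=0$ by Lem.~\ref{lem:boundary}. Thus
\[
C=\sum_{m=2}^M\kappa_{m,D}\cdot\#\{n\in\Z:a_{m-1}<r^na\leq a_m\}\qquad\text{for every }a>0 .
\]
Put $a=r^t$ and integrate over $0\leq t\leq1$. The $m$th count becomes $\ln(a_m/a_{m-1})/\ln(1/r)$, which proves \eqref{eq:content}. For $M=1$ the sum is empty, contradicting $C>0$.
\end{proof}

This completes the proof of Thm.~\ref{thm:main}. The next two remarks match our statements with those of \cite{KPW}.

\begin{remark}\label{rem:dictionary}
In the notation of \cite[\S3.2]{KPW}, we have $p(x)=x^{-s}R(x)$, and the classes are the sets $U_1,\dots,U_Q$, with $M\in U_Q$. The relation for $k=D$ and $U=U_Q$ is omitted there. It follows from the others, since for $k=D$ the left sides of \eqref{eq:relations} add up to $\kappa_{1,D}-\kappa_{M+1,D}=0$.

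The relations are also given there in terms of $L_m(a)=\min\{n\in\Z:r^na\leq a_m\}$. That form is \ref{it:power} written out coefficient by coefficient. Indeed, the coefficient of $x^{d-k}$ in $R$ just to the left of $a$ is $\sum_nr^{n(D-k)}\kappa_{m(n),k}$, where $a_{m(n)-1}<r^na\leq a_{m(n)}$. Summation by parts turns it into
\[
\sum_{m=1}^M\frac{r^{L_m(a)(D-k)}(\kappa_{m,k}-\kappa_{m+1,k})}{1-r^{D-k}}
\qquad\text{or}\qquad
\sum_{m=1}^ML_m(a)(\kappa_{m+1,D}-\kappa_{m,D}),
\]
according as $k\neq D$ or $k=D$. The second sum gives $C$. In assertion (4) of the theorem in \cite[\S3.2]{KPW} (arXiv version) this sum is restricted to $m\in U_Q$, but Ex.~\ref{ex:segment} shows that the other classes must be kept. The criterion for measurability is not affected.
\end{remark}

\begin{remark}\label{rem:bounded}
Feasible sets are not explicitly required to be bounded in \cite{KPW}. For the OSC this is immaterial: intersect $O$ with a large open ball that each $S_i$ maps into itself. In parts \ref{it:nonint} and \ref{it:int}, the projection condition and $g<\infty$ already force $O\subseteq F_g$.

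To see this, suppose that $O\setminus F_g$ contains a ball $B$, and choose $t$ with $B\subseteq F_t$. The ball is connected and misses $\Gamma$, so it lies in one $S_iO$. Then $S_i^{-1}B$ is again a ball in $O\setminus F_g$, and it lies in $F_{t/r_i}$. Repeating this step and using the monotonicity of $V$, we find that $\beta=\inf_{\eps\geq t}\eps^{-d}V(\eps)$ is positive. But \eqref{eq:functional}, whose proof does not use boundedness, gives $\beta\geq N\beta$. This is a contradiction.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{ex}
Let $F$ be the Sierpinski gasket of side $1$, and let $O$ be the interior of its convex hull. Then $r=1/2$, $s=2-\log_23$ and $g=\sqrt3/12$, and $v(\eps)=\frac32\eps-3\sqrt3\,\eps^2$ for $\eps\leq g$. For $g<x<2g$ and $n\geq0$, the recursion \eqref{eq:recursion} gives
\[
V_n(x)=\frac{\sqrt3}4+3\bigl(1-(2/3)^n\bigr)x-\frac{3\sqrt3}2\bigl(1-3^{-n}\bigr)x^2 .
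\]
These are the polynomials in the proof of Thm.~\ref{thm:nonint}. Their limit is quadratic, so it is not a multiple of $x^s$.
\end{ex}

\begin{ex}\label{ex:segment}
This is an asymmetric variant of the square example in \cite[\S4]{KPW}. The maps $x\mapsto x/2$ and $x\mapsto x/2+(1/2,0)$ of $\R^2$ generate $F=[0,1]\times\{0\}$, with $D=1$ and $r=1/2$. The set $O=(0,1)\times(-4,6)$ is strong and feasible, and satisfies the projection condition. Here $(a_1,\dots,a_4)=(2,3,4,6)$ and
\[
P_1=0,\qquad P_2=\eps-2,\qquad P_3=2\eps-5,\qquad P_4=\eps-1,\qquad P_5=5 .
\]
The classes are $\{1,3\}$ and $\{2,4\}$, and both satisfy \eqref{eq:relations}. Formula \eqref{eq:content} gives
\[
\Mink_1(F)=C=\frac{\ln\frac32+2\ln\frac43+\ln\frac32}{\ln2}=2,
\]
in agreement with $\lambda_2(F_\eps)=2\eps+\pi\eps^2$. In the sum for $C$ in Rem.~\ref{rem:dictionary}, each of the two classes contributes $1$.
\end{ex}

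\begin{thebibliography}{DKORU13}

\bibitem[DKORU13]{DKORU}
A.~Deniz, \c{S}.~Ko\c{c}ak, Y.~\"Ozdemir, A.~Ratiu and A.~E.~\"Ureyen,
\emph{On the Minkowski measurability of self-similar fractals in $\R^d$},
Turkish J. Math. \textbf{37} (2013), 830--846.

\bibitem[DKOU14]{DKOU}
A.~Deniz, \c{S}.~Ko\c{c}ak, Y.~\"Ozdemir and A.~E.~\"Ureyen,
\emph{Tube volumes via functional equations}, arXiv:1401.2359.

\bibitem[Fal95]{Fal95}
K.~J.~Falconer, \emph{On the Minkowski measurability of fractals},
Proc. Amer. Math. Soc. \textbf{123} (1995), 1115--1124.

\bibitem[Fal03]{FalBook}
K.~J.~Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications},
2nd ed., Wiley, 2003.

\bibitem[Fel68]{Fel}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~I,
3rd ed., Wiley, 1968.

\bibitem[FL25]{FL1}
U.~Freiberg and J.~Lippold, \emph{A family of non Minkowski measurable fractals in $\R^2$},
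arXiv:2506.02640.

\bibitem[FL26]{FL2}
U.~Freiberg and J.~Lippold, \emph{The regular $n$-flake dust in $\R^2$ is not Minkowski measurable},
arXiv:2607.00690.

\bibitem[Gat00]{Gat}
D.~Gatzouras, \emph{Lacunarity of self-similar and stochastically self-similar sets},
Trans. Amer. Math. Soc. \textbf{352} (2000), 1953--1983.

\bibitem[Hut81]{Hut}
J.~E.~Hutchinson, \emph{Fractals and self-similarity},
Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

\bibitem[Kom11]{Kom}
S.~Kombrink, \emph{Fractal curvature measures and Minkowski content for limit sets of conformal function systems},
Ph.D. thesis, Universit\"at Bremen, 2011.

\bibitem[KPW16]{KPW}
S.~Kombrink, E.~P.~J.~Pearse and S.~Winter,
\emph{Lattice-type self-similar sets with pluriphase generators fail to be Minkowski measurable},
Math. Z. \textbf{283} (2016), 1049--1070. Cited here from arXiv:1501.03764.

\bibitem[KW20]{KW}
S.~Kombrink and S.~Winter,
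\emph{Lattice self-similar sets on the real line are not Minkowski measurable},
Ergodic Theory Dynam. Systems \textbf{40} (2020), 221--232.

\bibitem[Lal88]{Lal}
S.~P.~Lalley, \emph{The packing and covering functions of some self-similar fractals},
Indiana Univ. Math. J. \textbf{37} (1988), 699--710.

\bibitem[Lap93]{Lap}
M.~L.~Lapidus, \emph{Vibrations of fractal drums, the Riemann hypothesis, waves in fractal media and the Weyl--Berry conjecture},
in: Ordinary and Partial Differential Equations IV (Dundee, 1992),
Pitman Res. Notes Math. Ser. \textbf{289}, Longman, 1993, 126--209.

\bibitem[LPW11]{LPW}
M.~L.~Lapidus, E.~P.~J.~Pearse and S.~Winter,
\emph{Minkowski measurability results for self-similar tilings and fractals with monophase generators},
arXiv:1104.1641.

\bibitem[LvF00]{LvF}
M.~L.~Lapidus and M.~van Frankenhuijsen, \emph{Fractal Geometry and Number Theory},
Birkh\"auser, 2000.

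\bibitem[Win08]{Win08}
S.~Winter, \emph{Curvature measures and fractals},
Dissertationes Math. \textbf{453} (2008), 1--66.

\bibitem[Win15]{Win15}
S.~Winter, \emph{Minkowski content and fractal curvatures of self-similar tilings and generator formulas for self-similar sets},
Adv. Math. \textbf{274} (2015), 285--322.

\end{thebibliography}

\end{document}
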